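\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{\bf\Large A Short Proof of the Stability Theorem for\\ Maximal $C_{2k+1}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wang, Wang, Yang and Yuan proved that a maximal $C_{2k+1}$-free graph with $n^2/4-o(n^{3/2})$ edges has an induced complete bipartite subgraph covering all but $o(n)$ of its $n$ vertices. We give a short proof that relies on no other theorem. It also sharpens their bounds: if $n\geq 10^4k^2$, $0\leq\varepsilon\leq 1/50$ and there are at least $n^2/4-\varepsilon n^{3/2}$ edges, then at most $10\varepsilon n$ vertices are left uncovered.
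\end{abstract}

\medskip

\section{Introduction}

Given a graph $H$, we say that $G$ is {\it $H$-free} if no subgraph of $G$ is isomorphic to $H$. It is {\it maximal $H$-free} if, in addition, joining any two non-adjacent vertices produces such a subgraph. By Tur\'an's theorem, the largest size $t_r(n)$ of a $K_{r+1}$-free graph on $n$ vertices is attained by the balanced complete $r$-partite graph. The stability theorem of Erd\H{o}s and Simonovits (see \cite{sim}) says that a $K_{r+1}$-free graph with $t_r(n)-o(n^2)$ edges differs from this graph in $o(n^2)$ pairs.

Tyomkyn and Uzzell \cite{tu} asked when a maximal $K_{r+1}$-free graph can be made complete $r$-partite by removing only $o(n)$ vertices. The threshold was found in \cite{pss}.

\begin{thm}[Popielarz, Sahasrabudhe and Snyder \cite{pss}]\label{thm-pss}
Fix $r\geq 2$. If $G$ is a maximal $K_{r+1}$-free graph of order $n$ and $e(G)\geq t_r(n)-o(n^{(r+1)/r})$, then some $(1-o(1))n$ vertices of $G$ induce a complete $r$-partite graph.
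\end{thm}

For longer odd cycles the threshold is the same as for the triangle.

\begin{thm}[Wang, Wang, Yang and Yuan \cite{wwyy}]\label{thm-wwyy}
Fix $k\geq 2$. If $G$ is a maximal $C_{2k+1}$-free graph of order $n$ and $e(G)\geq \frac{n^2}{4}-o(n^{3/2})$, then some $(1-o(1))n$ vertices of $G$ induce a complete bipartite graph.
\end{thm}

The proof in \cite{wwyy} has two stages. The first strips off vertices of small degree one at a time and shows that the remainder is bipartite. It uses the extremal theorems of F\"uredi and Gunderson \cite{fg} for odd cycles, of Bukh and Jiang \cite{bj} for even cycles, and of Erd\H{o}s and Gallai \cite{eg} for paths. The second stage destroys the remaining non-edges by another deletion algorithm, which is analyzed with the Cauchy--Schwarz inequality. Later work on other forbidden graphs, by Gerbner \cite{gerbner} and by Wang, Wang and Yang \cite{wwy}, follows the same plan and draws on the Erd\H{o}s--Simonovits theorem. Finer descriptions of dense $C_{2k+1}$-free graphs, without the maximality assumption, are given in \cite{rwwy,yp,zlp}.

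In this paper we prove Theorem \ref{thm-wwyy} without these results and without the two algorithms. Both classes of the complete bipartite subgraph are read off from the neighborhood of one vertex. We obtain the following quantitative form.

\begin{thm}\label{thm-main}
Let $k\geq 1$, $n\geq 10^4k^2$ and $0\leq\varepsilon\leq \frac1{50}$. If $G$ is a maximal $C_{2k+1}$-free graph of order $n$ and $e(G)\geq \frac{n^2}{4}-\varepsilon n^{3/2}$, then $G$ has an induced complete bipartite subgraph on at least $(1-10\varepsilon)n$ vertices.
\end{thm}

Letting $\varepsilon\to0$ gives Theorem \ref{thm-wwyy}, and also the case $r=2$ of Theorem \ref{thm-pss}. Theorem \ref{thm-main} also contains the quantitative result \cite[Theorem 3.1]{wwyy}, which gives $(1-250k^2\varepsilon)n$ vertices when $k\geq2$, $n\geq(2k)^{9k^2}$ and $0<\varepsilon<\frac{1}{2000k^2}$.

The proof rests on one lemma, in which maximality plays no role.

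\begin{lem}\label{lem-key}
Let $k,n,\varepsilon$ be as in Theorem \ref{thm-main}, and let $G$ be a $C_{2k+1}$-free graph of order $n$ with $e(G)\geq \frac{n^2}{4}-\varepsilon n^{3/2}$. Let $v$ be a vertex of maximum degree, put $B=N(v)$ and $A=V(G)\setminus B$, and let $M$ be the number of non-edges between $A$ and $B$. Define
\begin{align*}
X&=\{a\in A\colon a \text{ has at most $\sqrt n$ non-neighbors in } B\},\\
W&=\{b\in B\colon b \text{ has a neighbor in } B\}.
\end{align*}
Then $X$ is independent, and
\[
|A|,|B|\geq 0.48n,\qquad |W|\leq \frac{3M}{n},\qquad M\leq \frac52\,\varepsilon n^{3/2}.
\]
\end{lem}

Several ingredients come from earlier work. Splitting a graph at a vertex of maximum degree is Erd\H{o}s's degree majorization \cite{erdos}. Its use for stability, and the degree count in Claim \ref{cl-count} below, are taken from F\"uredi \cite{furedi}; see also \cite{aksv}. A related edge-deletion stability theorem for odd cycles, due to Li, Feng and Peng, is stated in \cite[Section 1.1]{zlp}. The idea of covering non-edges by neighborhoods of a few exceptional vertices appears in \cite{pss,wwyy}, and common neighbors along the path supplied by maximality are considered in \cite[Claim 3]{wwyy}. What we add is that the fixed threshold $\sqrt n$ can replace both algorithms. It also lets us look at just one end of that path, so no dense bipartite subgraph has to be prepared first.

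Section 2 proves Lemma \ref{lem-key}, and Section 3 deduces Theorem \ref{thm-main}. Section 4, which is independent of them, checks with the construction of \cite{wwyy} that the exponent $3/2$ and the linear dependence on $\varepsilon$ cannot be improved.

We write $N(v)$ for the neighborhood of a vertex $v$ and $\deg(v,S)$ for $|N(v)\cap S|$. For a vertex set $S$, we let $N(S)=\bigcup_{v\in S}N(v)$, and $G[S]$ is the subgraph induced by $S$. The numbers of edges inside $S$ and between disjoint sets $S,T$ are $e(S)$ and $e(S,T)$. The length of a path is its number of edges. In Sections 2 and 3, the hypothesis on $n$ is used in the form $\sqrt n\geq 100k\geq 100$.

\section{Finding a nearly complete bipartition in $C_{2k+1}$-free graphs}

\begin{proof}[Proof of Lemma \ref{lem-key}]
We start by counting edges.

\begin{claim}\label{cl-count}
$\left(|A|-\frac n2\right)^2+\frac M2\leq \varepsilon n^{3/2}+2k|W|$.
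\end{claim}

\begin{proof}
A path on $2k$ vertices in $G[B]$ would form a $C_{2k+1}$ with $v$. Hence, in any nonempty subgraph of $G[W]$, an end of a longest path has degree less than $2k$, since all its neighbors lie on that path. It follows by induction on the number of vertices that $e(B)=e(W)\leq 2k|W|$.

A vertex of $A$ has degree at most $|B|$, so it has no more neighbors in $A$ than non-neighbors in $B$. Summing over $A$ gives $2e(A)\leq M$. Therefore
\[
\frac{n^2}{4}-\varepsilon n^{3/2}\leq e(A)+e(A,B)+e(B)\leq \frac M2+\big(|A||B|-M\big)+2k|W|.
\]
Since $|A||B|=\frac{n^2}{4}-\left(|A|-\frac n2\right)^2$, the claim follows.
\end{proof}

As $|W|\leq n$, the right-hand side in Claim \ref{cl-count} is at most $0.04n^{3/2}\leq(0.02n)^2$. Thus $|A|,|B|\geq 0.48n$ and $M\leq 0.08n^{3/2}$. Consequently $|X|\geq |A|-M/\sqrt n\geq 0.4n$. Note also that $v\in X$.

\begin{claim}\label{cl-path}
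$X$ is independent, and no edge joins $X\setminus\{v\}$ to $W$.
\end{claim}

\begin{proof}
We have $|X|\geq k+1$, and any two vertices of $X$ have at least $|B|-2\sqrt n\geq k+2$ common neighbors in $B$. So for $1\leq j\leq k$, any two vertices of $X$ are joined by a path of length $2j$ that avoids any two prescribed vertices of $B$. Indeed, list $j+1$ distinct vertices of $X$, starting and ending with the given ones, and link consecutive vertices by distinct common neighbors in $B$. The case $j=k$ shows that $X$ is independent.

Suppose that $x\in X\setminus\{v\}$ is adjacent to $w\in W$, and let $w'$ be a neighbor of $w$ in $B$. Then $vww'$ is a triangle, so $k\geq2$. Take a path of length $2k-2$ from $v$ to $x$ that avoids $w$ and $w'$. Together with $xww'v$ it forms a $C_{2k+1}$, a contradiction.
\end{proof}

By Claim \ref{cl-path}, $M\geq(|X|-1)|W|\geq \frac n3|W|$, that is, $|W|\leq 3M/n$. In particular $2k|W|\leq M/10$. Now Claim \ref{cl-count} gives $\frac M2\leq\varepsilon n^{3/2}+\frac{M}{10}$, and hence $M\leq\frac52\varepsilon n^{3/2}$.
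\end{proof}

\section{Covering the missing edges}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $A,B,M,X,W$ from Lemma \ref{lem-key}, and put
\[
Z=\{a\in A\colon \deg(a,B)\leq \sqrt n+2k\},\qquad Y=B\setminus\big(W\cup N(Z)\big).
\]
The set $X$ is independent by the lemma, and $Y$ is independent because it avoids $W$.

\begin{claim}\label{cl-complete}
Every $x\in X$ is adjacent to every $y\in Y$.
\end{claim}

\begin{proof}
Suppose that $xy\notin E(G)$. By maximality, $G$ has a path $P$ of length $2k$ from $x$ to $y$. Let $z$ be the neighbor of $y$ on $P$. Since $y\notin W$, we have $z\in A$. The path $P-y$ joins $x$ to $z$ and has $2k$ vertices. It contains every common neighbor of $x$ and $z$, for a common neighbor outside it would close a $C_{2k+1}$. As $x$ misses at most $\sqrt n$ vertices of $B$, we get $\deg(z,B)\leq\sqrt n+2k$. So $z\in Z$ and $y\in N(Z)$, contrary to $y\in Y$.
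\end{proof}

It remains to count. Each vertex of $Z$ has at most $1.02\sqrt n$ neighbors in $B$, and hence at least $0.4n$ non-neighbors there. Thus $|Z|\leq 2.5M/n$, and
\begin{align*}
n-|X\cup Y|&\leq |A\setminus X|+|W|+|N(Z)\cap B|\\
&\leq \frac{M}{\sqrt n}+\frac{3M}{n}+\frac{2.5M}{n}\cdot1.02\sqrt n
\leq\frac{4M}{\sqrt n}\leq 10\varepsilon n.
\end{align*}
Both $X$ and $Y$ are nonempty, since $|X\cup Y|\geq0.8n$ and $|A|,|B|\leq0.52n$. By Claim \ref{cl-complete}, $G[X\cup Y]$ is the required subgraph.
\end{proof}

\section{The lower bound construction}

The graph below is that of \cite[Section 4]{wwyy}, which in turn is modeled on \cite{pss}. Only the choice of parameters is different.

\begin{prop}
Fix $k\geq2$ and $0<\varepsilon\leq\frac1{50}$. For all large $n$ there is a maximal $C_{2k+1}$-free graph of order $n$, with at least $\frac{n^2}{4}-\varepsilon n^{3/2}$ edges, whose induced complete bipartite subgraphs all have at most $\big(1-\frac{\varepsilon}{3\sqrt k}\big)n$ vertices.
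\end{prop}

\begin{proof}
Let $s=\lfloor\sqrt{kn}\rfloor$ and $t=\lfloor \varepsilon\sqrt n/(2k)\rfloor$, so that $\frac{\varepsilon n}{3\sqrt k}\leq st\leq\frac{n}{100}$ for large $n$. Start with a balanced complete bipartite graph on $n-(2k-1)t$ vertices, with classes $X$ and $Y$. Choose disjoint sets $X_1,\ldots,X_t\subset X$ and $Y_1,\ldots,Y_t\subset Y$, each of size $s$. For each $i$, remove the edges between $X_i$ and $Y_i$. Then add a new path $P_i$ on $2k-1$ vertices, joining one of its ends to all of $X_i$ and the other to all of $Y_i$. The resulting graph $G_0$ satisfies
\[
e(G_0)\geq\left\lfloor\frac{(n-(2k-1)t)^2}{4}\right\rfloor-ts^2\geq\frac{n^2}{4}-2ktn\geq\frac{n^2}{4}-\varepsilon n^{3/2}.
\]

Removing the middle vertex of every $P_i$ leaves a bipartite graph. So a $C_{2k+1}$ in $G_0$ would contain the middle vertex of some $P_i$. It would then contain all of $P_i$, whose inner vertices have degree two. Its other two vertices would form an edge between $X_i$ and $Y_i$, and there is no such edge. Hence $G_0$ is $C_{2k+1}$-free.

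Add edges to $G_0$ to obtain a maximal $C_{2k+1}$-free graph $G$. Because of $P_i$, no edge is added between $X_i$ and $Y_i$. No edge is added inside $X$ either, since $|X|\geq k+1$ and $X$ is completely joined to at least $k$ vertices of $Y$.

Let $S$ be a set of more than $n-st$ vertices. For some $i$, it contains both a vertex $x\in X_i$ and a vertex $y\in Y_i$. It also contains a vertex $x'\in X\setminus X_i$, because $|X\setminus X_i|\geq st$. Now $x'y$ is an edge of $G$, and $x$ is adjacent to neither of its ends. So $G[S]$ is not complete bipartite.
\end{proof}

\end{document}
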